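\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\Sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont Sh}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\F{{\mathbb F}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}\def\K{{\mathcal K}}\def\LL{{\mathscr L}}
\def\RG{{\mathrm R\Gamma}}
\def\tH{{\tilde{\mathrm H}}}\def\hH{{\hat{\mathrm H}}}
\DeclareMathOperator{\coh}{H}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\Sym}{Sym}
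\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[The $p$-adic BSD conjecture for Selmer groups]{The $p$-adic Birch and Swinnerton-Dyer conjecture for Selmer groups over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a non-isotrivial elliptic curve over a global function field of odd characteristic $p$, semistable if $p=3$. Let $\LL$ be its $p$-adic $L$-function over the maximal abelian pro-$p$ extension unramified outside a non-empty finite set $S$ of ordinary places. We prove that the order of vanishing of $\LL$ equals the corank of the $p^\infty$-Selmer group plus the number of split multiplicative places in $S$, and that the leading term is a non-zero multiple of a $p$-adic regulator. A corresponding formula for the order holds at every character of finite order. Nothing is assumed about the rank, the Tate-Shafarevich group or the $\mu$-invariant. It follows that the Mazur-Tate-Teitelbaum conjecture for $\LL$ is equivalent to the classical conjecture of Birch and Swinnerton-Dyer. Under explicit additional hypotheses, $\LL$ determines the Selmer group up to isomorphism.
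\end{abstract}

\maketitle

\section{Introduction}\label{s:int}
Let $A$ be a non-isotrivial elliptic curve over a global function field $K$ of odd characteristic $p$. If $p=3$, we suppose that $A$ is semistable. Fix a non-empty finite set $S$ of places of good ordinary or multiplicative reduction, and let $L/K$ be the maximal abelian pro-$p$ extension unramified outside $S$. The group $\Gamma:=\Gal(L/K)$ is a product of countably many copies of $\Z_p$. Put $\Lambda:=\Z_p[[\Gamma]]$.

Tan \cite{tan26} has constructed from Mazur's theta elements a $p$-adic $L$-function $\LL\in\Q_p\Lambda$, namely the image of his $\tilde\LL_{A,S}$. It specializes to his $\hat\LL_{A/L'}$ for each $\Z_p^d$-extension $L'/K$ with ramification locus $S$. Let $s$ be the number of split multiplicative places in $S$. The analogue of the conjecture of Mazur, Tate and Teitelbaum \cite{mtt} predicts that $\LL$ vanishes to order $\operatorname{rank}A(K)+s$, with a leading term given by a $p$-adic regulator.

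Tan shows that the order is at least $s$. Assuming the Iwasawa main conjecture, he computes the term of degree $s$, which is zero when the analytic rank is positive \cite[\S3.5]{tan26}. An earlier case is due to Hauer and Longhi \cite{hl}, and results conditional on the Birch and Swinnerton-Dyer conjecture (BSD) are in \cite{tan95}. For semistable curves, the main conjecture is proven over the unramified $\Z_p$-extension in \cite{lltt}, and over ramified $\Z_p^d$-extensions, under a hypothesis on $\mu$-invariants, by Tan, Trihan and Tsoi \cite{ttt}. However, a main conjecture only bounds the order of vanishing from below by the Selmer corank. Over the unramified $\Z_p$-extension, equality is a case of the open problem of the semisimplicity of Frobenius.

In this article we prove the equality for $\LL$, in every rank. The results are stated in \S\ref{su:ord} to \S\ref{su:str}, and \S\ref{su:method} outlines the proofs.

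\subsection{The order of vanishing}\label{su:ord}
All characters and homomorphisms are continuous. For $\lambda\in\Hom(\Gamma,\Z_p)$, let $\partial_\lambda$ be the derivation of $\Lambda$ with $\partial_\lambda\gamma=\lambda(\gamma)\gamma$ for $\gamma\in\Gamma$. Let $\chi:\Gamma\to\bar\Q_p^*$ be a character and $\xi\in\Q_p\Lambda$. Define $\ord_\chi\xi$ to be the least $k$ such that the function $\lambda\mapsto\chi(\partial_\lambda^k\xi)/k!$ is not zero, and call this function the \emph{leading term}.

Call $\chi$ \emph{regular} if there is no good place $v\in S$ at which $\chi$ is unramified and $\chi([v])=\alpha_v^{\pm1}$. Here $[v]$ is the Frobenius element and $\alpha_v$ is the unit root. Characters of finite order are regular, because $\alpha_v$ is not a root of unity.

Let $s(\chi)$ be the number of split multiplicative $v\in S$ such that $\chi$ is trivial on the decomposition group $\Gamma_v$. Let $r(\chi)$ be the dimension of the $\chi$-twisted Selmer group of \S\ref{ss:W}. If $\chi$ has finite order and cuts out $K_\chi$, then $r(\chi)$ is the multiplicity of $\chi$ in $\bar\Q_p\otimes\Sel_{p^\infty}(A/K_\chi)^\vee$.

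\begin{theorem}\label{t:ord}
For every regular character $\chi$,
$$\ord_\chi\LL=r(\chi)+s(\chi).$$
In particular, at the trivial character,
$$\ord_{\mathbf 1}\LL=\operatorname{corank}_{\Z_p}\Sel_{p^\infty}(A/K)+s.$$
The leading term at $\mathbf 1$ is $c\cdot\mathscr R$, where $c\in\Q_p^*$ and $\mathscr R\neq0$ is the $p$-adic regulator of the extended Selmer group, defined in \S\ref{su:pford}.
\end{theorem}

Thus the image of $\LL$ has this same order at $\mathbf 1$ over the $\Z_p$-extension cut out by any $\lambda$ with $\mathscr R(\lambda)\ne0$, and over every intermediate $\Z_p^d$-extension containing it.

\subsection{The Mazur-Tate-Teitelbaum conjecture}\label{su:mtt}
Let $S_o$, $S_{sm}$, $S_{nm}$ be the sets of good, split multiplicative and non-split multiplicative places in $S$, and let $m_v$ be the Tamagawa number at $v$.

\begin{corollary}\label{c:mtt}
We have $\ord_{\mathbf 1}\LL=\operatorname{rank}A(K)+s$ if and only if BSD holds for $A/K$. In that case, with $\mathscr R$ normalized as in \S\ref{su:pfmtt}, the leading term of $\LL$ is
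$$\frac{|\Sha(A/K)|\cdot\prod_{v\notin S_{sm}}m_v}{|A(K)_{\mathrm{tor}}|^2}\cdot(-2)^{|S_{nm}|}\cdot\prod_{v\in S_o}(1-\alpha_v^{-1})^2\cdot\mathscr R.$$
\end{corollary}

In analytic rank zero this gives the formula of \cite[Proposition 3.5.3]{tan26} without its hypothesis. We do not prove the finiteness of $\Sha(A/K)$, which is all that separates Theorem \ref{t:ord} from the full conjecture.

\subsection{The structure of the Selmer group}\label{su:str}
Let $\kappa$ be the genus of $K$, and let $\Delta$ and $N_A$ be the minimal discriminant and the conductor of $A$. Write
$$\Sel_{p^\infty}(A/K)^\vee\simeq\Z_p^r\oplus\bigoplus_{j=1}^l\Z/p^{e_j},\qquad e_j\geq1.$$
Let $\LL_\lambda$ be the image of $\LL$ under $\gamma\mapsto(1+T)^{\lambda(\gamma)}$.

\begin{theorem}\label{t:str}
Suppose that $A$ is semistable, that $p\nmid\ord_v\Delta$ at every bad place, that every $v\in S$ is good with $\alpha_v\not\equiv1\pmod p$, and that
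\begin{equation}\label{e:num}
p\cdot\deg(\Delta)/12>2\kappa-2+\deg N_A.
\end{equation}
\begin{enumerate}
\item There is a $\lambda$ such that $\LL_\lambda$ is a unit of $\Z_p[[T]]$ times $T^r\prod_{j=1}^l(T-z_j)$, with $\mathsf v_p(z_j)=e_j$. The Newton polygon of every $\LL_{\lambda'}$ lies on or above that of $\LL_\lambda$.
\item If $\Sel_{p^\infty}(A/K)=0$, then $\LL\in\Lambda^*$. Otherwise $\LL$ is irreducible in $\Lambda$, and remains so modulo $p$.
\end{enumerate}
\end{theorem}

The inequality \eqref{e:num} is automatic if $\kappa\leq1$ and $p\geq13$. Over $\Q$, Kurihara \cite{kur} and Kim \cite{kim} recover the structure of Selmer groups from modular symbols at infinitely many auxiliary levels. Here one place suffices.

\subsection{The method}\label{su:method}
In \S\ref{s:sel} we represent a Selmer complex by a square matrix over $\Lambda$, with determinant $f$. The first derivatives of this matrix are $p$-adic heights. This is Nekov\'a\v r's formalism \cite{nek}, carried over to flat cohomology.

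In \S\ref{s:ind} we show that the $\Gamma$-valued heights of Selmer classes satisfy no linear relations beyond those of symmetry. The reason is that the Galois conjugates of a height depend quadratically on Kummer cocycles. The use of Galois conjugation is in the spirit of Voloch's transcendence proof \cite{vol}. Papanikolas \cite{pap} has obtained non-degeneracy results for the sigma function pairing on points.

In \S\ref{s:det} we prove that $f$ equals $\LL$ up to a unit and explicit Euler factors. We start from the syntomic complexes of \cite{kt,tv} and compare the two sides along the unramified direction, as in the $\chi$-formula of \cite{ttt}. The obstacle, met also in \cite{bkk}, is that the crystalline cohomology of a wildly ramified cover need not be perfect over the group ring. We deal with it in the stable category. The independence of heights is then used a second time, in place of a hypothesis on $\mu$-invariants. The theorems are deduced in \S\ref{s:pf}.

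\subsection{Notation}\label{su:not}
Let $\F_q$ be the constant field and $X$ the curve of $K$. Let $G_K=\Gal(K^s/K)$, and normalize $\mathsf v_p$ by $\mathsf v_p(p)=1$. Write $q_v=|\F_v|$. Define $\deg,\nu\in\Hom(\Gamma,\Z_p)$ by $\deg[v]=[\F_v:\F_q]$ and $\nu[v]=[\F_v:\F_p]$. At a multiplicative place put $\alpha_v=1$ if the reduction is split and $\alpha_v=-1$ if not. Let $\Sigma$ be the union of $S$ and the set of poles of $j(A)$, and put $U=X\setminus\Sigma$.

Put $K_1=K$ if $A$ is semistable and $K_1=K(A[3])$ otherwise. Then $A/K_1$ is semistable, and $\Phi:=\Gal(K_1/K)$ has order prime to $p$. Let $X_1$ be the curve of $K_1$ and $U_1$ the preimage of $U$, over which $A$ has good reduction. \emph{The cohomology of $U$ means the $\Phi$-invariant part of the fppf cohomology of $U_1$.} Taking $\Phi$-invariants is exact. The convention changes nothing for constant coefficients, or over $K$ and $K_v$.

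Write $A_n=A[p^n]$, and let $0\to A_n^+\to A_n\to A_n^-\to0$ be its connected-\'etale sequence over $K$. The Weil pairing is trivial on $A_n^+\times A_n^+$ and makes $A_n^+$ dual to $A_n^-$. Fix a generator $\mathbf e$ of $\varprojlim A_n^-(K^s)$, and let $\theta:G_K\to\Z_p^*$ give the Galois action on it. At $v\in\Sigma$, the character $\theta$ is unramified with Frobenius value $\alpha_v$, unless $v$ is additive, in which case it is ramified of order $2$.

If $A(K^s)$ has a point of order $p^n$, then $j(A)\in K^{p^n}$. So $A(K^s)[p^\infty]$ is finite. Let $p^e$ be its order.

Finally, $\K$ denotes a sufficiently large finite extension of $\Q_p$ and $\O$ its ring of integers. We write $\O_n(\chi)$ for $\O/p^n$, viewed as a $\Lambda$-algebra through $\chi$.

\section{The Selmer complex}\label{s:sel}

\subsection{The matrix $M$}\label{su:M}
Let $R$ be a finite local $\Lambda$-algebra killed by $p^n$. Let $\mathbb L_R$ be the rank one $R$-local system on $X\setminus S$ on which the geometric Frobenius at $v$ acts as $[v]$. Put $A_R=A_n\otimes\mathbb L_R$ and $A_R^\pm=A_n^\pm\otimes\mathbb L_R$. For a morphism $Z\to Y$, where $Z$ is a $K$-scheme and $Y$ is $U$ or a $K$-scheme, put
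$$C(Y,Z;R)=\fib\big(\RG(Y,A_R)\longrightarrow\RG(Z,A_R^-)\big).$$
Its $\coh^1$ classifies $A_R$-torsors over $Y$ together with a trivialization over $Z$ of the induced $A_R^-$-torsor. There are natural maps
$$\delta:\coh^0(Z,A_R^-)\to\coh^1(C(Y,Z;R)),\qquad y:\coh^1(C(Y,Z;R))\to\coh^1(Z,A_R^+).$$
Up to sign, $y\circ\delta$ is the connecting map of the connected-\'etale sequence.

Since $A_n^+$ is isotropic, there is a cup product, functorial in $(Y,Z)$, from $C(Y,Z;\O_n(\chi))\times C(Y,Z;\O_n(\chi^{-1}))$ to the relative cohomology
$$\RG(Y,Z;\mu_{p^n})\otimes\O=\fib\big(\RG(Y,\mu_{p^n})\to\RG(Z,\mu_{p^n})\big)\otimes\O$$
(see \cite[\S1.3]{nek}). Denote the boundary map of relative cohomology also by $\delta$. Then, with universal signs,
\begin{equation}\label{e:cup}
\delta(a)\cup x'=\pm\delta(a\cup y(x')),\qquad x\cup\delta(a')=\pm\delta(y(x)\cup a').
\end{equation}

Take $Z_\Sigma=\bigsqcup_{v\in\Sigma}\Spec K_v$, and write $C(R)=C(U,Z_\Sigma;R)$, with cohomology $\tH^i(R)$. The relative cohomology of $(U,Z_\Sigma)$ is cohomology with compact support, and $\coh^3_c(U,\mu_{p^n})=\Z/p^n$.

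\begin{lemma}\label{l:M}
The pairing $\tH^i(\O_n(\chi))\times\tH^{3-i}(\O_n(\chi^{-1}))\to\O/p^n$ is perfect. There is a square matrix $M$, with entries in the maximal ideal of $\Lambda$, such that, compatibly in $R$, the complex $C(R)$ is represented by the image of $M$ placed in degrees $1$ and $2$.
\end{lemma}

\begin{proof}
There are distinguished triangles
$$\RG_c(U,A_R)\to C(R)\to\RG(Z_\Sigma,A_R^+),\qquad C(R)\to\RG(U,A_R)\to\RG(Z_\Sigma,A_R^-).$$
For a finite flat commutative group scheme $\mathcal G$, cup product identifies $\coh^i_c(U_1,\mathcal G)$ with the dual of the discrete group $\coh^{3-i}(U_1,\mathcal G^D)$ (\cite[III.8.2]{adt}, \cite{dh}). It also identifies $\coh^i(K_v,A_R^+)$ with the dual of the discrete group $\coh^{2-i}(K_v,(A_R^+)^D)$ \cite[III.6.10]{adt}. The first assertion follows by the five lemma.

In particular, each of $\tH^i(\F_p)$ and $\tH^{3-i}(\F_p)$ is the full dual of the other, so both are finite. Since $A_1^+$ is infinitesimal, $\tH^0(\F_p)=0$. Hence only $\tH^1(\F_p)$ and $\tH^2(\F_p)$ can be non-zero, and they have the same dimension.

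Tensoring with $A_n$ over $\Z/p^n$ is exact, and the cohomological dimension is finite. So $C(R)\otimes^{\mathbf L}_RR'\simeq C(R')$ for $R\to R'$. Therefore the minimal free model of $C(R)$ is a square matrix in degrees $1$ and $2$. Minimal models are unique up to isomorphism and bases lift. We may thus choose these matrices compatibly along a cofinal sequence of finite quotients of $\Lambda$.
\end{proof}

Define $f:=\det M\in\Lambda$.

\subsubsection{The twisted Selmer groups}\label{ss:W}
Put
$$W(\chi)=\K\otimes_\O\varprojlim\tH^1(\O_n(\chi))=\ker\chi(M).$$
By Lemma \ref{l:M}, $W(\chi^{-1})$ is dual to $\coker\chi(M)$, so it has the same dimension as $W(\chi)$. Let $W_0(\chi)\subset W(\chi)$ be the image of $\delta$, and define
$$r(\chi):=\dim W(\chi)/W_0(\chi).$$
As $A(K^s)[p^\infty]$ is finite, $W_0(\chi)$ has a basis with one element $\delta_v$ for each $v\in\Sigma$ such that $\theta=\chi$ on the decomposition group at $v$. For regular $\chi$, these $v$ are the split multiplicative places with $\chi(\Gamma_v)=1$, and the same places occur for $\chi^{-1}$.

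Over a finite extension of $K_v$, $v\in\Sigma$, the image of $\varprojlim\coh^1(A_n^+)$ in $\varprojlim\coh^1(A_n)$ agrees with the Kummer image after inverting $p$. This is seen from the formal group if $v$ is good, and from the Tate curve otherwise. At a place of good reduction, the Kummer image is the flat $\coh^1$ of the ring of integers. Thus, for $\chi$ of finite order, $r(\chi)$ is the multiplicity described in \S\ref{su:ord}.

\subsection{The height pairing}\label{su:ht}
By duality, $\coh^2_c(U,\mu_{p^n})=\pi_1(U)^{\mathrm{ab}}/p^n$, and the boundary map from $\coh^1(K_v,\mu_{p^n})$ is the local reciprocity map up to sign. For $x\in\tH^1(\O_n(\chi))$ and $x'\in\tH^1(\O_n(\chi^{-1}))$, let
$$\langle x,x'\rangle\in\Gamma\otimes\O/p^n$$
be the image of $x\cup x'$. In the limit we obtain a pairing $W(\chi)\times W(\chi^{-1})\to\Gamma\otimes\K$.

Let $v,w$ be split multiplicative places with $\chi(\Gamma_v)=\chi(\Gamma_w)=1$. Normalize $\delta_v$ by the Tate parametrization, and let $\bar Q_v\in\Gamma$ be the image of the Tate period. By \eqref{e:cup},
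\begin{equation}\label{e:tate}
\langle\delta_v,\delta_v\rangle=\pm\bar Q_v,\qquad\langle\delta_v,\delta_w\rangle=0\quad(v\ne w).
\end{equation}
Note that $\deg\bar Q_v=m_v\deg v\neq0$.

\begin{lemma}\label{l:taylor}
Let $(x_i)$ and $(x_j')$ be bases of $W(\chi)$ and $W(\chi^{-1})$, and put $k=\dim W(\chi)$. Then $\ord_\chi f\geq k$, and there is $c\in\K^*$ such that
$$\chi(\partial_\lambda^kf)/k!=c\cdot\det\big(\lambda\langle x_i,x_j'\rangle\big)\quad\text{for all }\lambda.$$
\end{lemma}

\begin{proof}
Change bases over $\K$ so that $\chi(M)=\mathrm{diag}(0_k,1)$. The expansion of $f$ at $\chi$ in the direction $\lambda$ then starts in degree $k$, with the determinant of the upper left block of $\chi(\partial_\lambda M)$. This block is the connecting map $\ker\chi(M)\to\coker\chi(M)$ for the deformation $\chi\cdot(1+\epsilon\lambda)$, $\epsilon^2=0$. Up to sign, it is therefore cup product with $\lambda\in\coh^1(U,\Z_p)$. Under the duality of Lemma \ref{l:M}, $\lambda\cup x$ pairs with $x'$ to give $\pm\lambda\langle x,x'\rangle$.
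\end{proof}

\section{The independence of heights}\label{s:ind}
Fix $v\in S$ and an embedding $K^s\subset K_v^s$. The $A^-_R$-torsor attached to $x\in\tH^1(\O_n(\chi))$ is \'etale over $K$. Its trivialization at $v$ is therefore a $K^s$-point $b_x$. Define a cocycle $c_x:G_K\to\O/p^n$, for the character $\theta\chi^{-1}$, by
$$g\,b_x-b_x=c_x(g)\,\mathbf e.$$

\subsection{The quadratic identity}

\begin{lemma}\label{l:quad}
Let $x_i\in\tH^1(\O_n(\chi_i))$ and $x_i'\in\tH^1(\O_n(\chi_i^{-1}))$ be finitely many classes with $\sum_i\langle x_i,x_i'\rangle=0$. Let $H\subset G_K$ be a subgroup on which $\theta$ and all the $\chi_i$ are trivial modulo $p^n$. Then for $g,g'\in H$,
$$p^e\sum_i\big(c_{x_i}(g)\,c_{x_i'}(g')+c_{x_i}(g')\,c_{x_i'}(g)\big)=0.$$
\end{lemma}

\begin{proof}
The kernel of $\pi_1(U)^{\mathrm{ab}}/p^n\to\Gamma/p^n$ is generated by the inertia groups at $\Sigma\setminus S$. So $\sum x_i\cup x_i'$ is a sum of boundaries from places other than $v$. Hence it vanishes on the pair $(\Spec K,\Spec K_v)$.

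Let $g\in H$. Choose a separable field extension $\Omega/K^s$ with two embeddings $i_1,i_2:K_v^s\to\Omega$ which restrict on $K^s$ to the identity and to $g$. For instance, take the residue field at a minimal prime of $K_v^s\otimes_{K^s,g}K_v^s$. This algebra is geometrically reduced, since $K_v/K$ is separable. Pull back along the morphism of pairs
$$(\Spec\Omega,\ \Spec\Omega\sqcup\Spec\Omega)\longrightarrow(\Spec K,\ \Spec K_v)$$
given by $i_1$ and $i_2$.

A class $x$ becomes its torsor with the two trivializations $b_x$ and $gb_x$. This is $x^\circ\pm\delta(0,c_x(g)\mathbf e)$, where $x^\circ$ has the trivialization $b_x$ on both components. We have $y(x^\circ)=(y_x,y_x)$, where $y_x$ is defined over $K^s$ and does not depend on $g$. Also $x^\circ\cup x'^\circ=0$, because both classes come from the pair $(\Spec\Omega,\Spec\Omega)$, whose relative cohomology is zero.

Let $\mathsf q\in\coh^1(K^s,\mu_{p^n})$ be the cup product of $\mathbf e$ with its image under the connecting map $A_n^-(K^s)\to\coh^1(K^s,A_n^+)$. The kernel of this map is $A_n(K^s)$, so $\mathsf q$ has order at least $p^{n-e}$.

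The map $z\mapsto\delta(0,z)$ is injective on $\coh^1(\Omega,\mu_{p^n})$. This group contains $\coh^1(K^s,\mu_{p^n})$, since $\Omega/K^s$ is separable. Expanding the cup products by \eqref{e:cup}, we obtain in $\coh^1(K^s,\mu_{p^n})\otimes\O$
$$\sum_i\Big(\pm c_{x_i}(g)\,\mathbf e\cup y_{x_i'}\ \pm\ c_{x_i'}(g)\,\mathbf e\cup y_{x_i}\ \pm\ c_{x_i}(g)c_{x_i'}(g)\,\mathsf q\Big)=0.$$
The signs are independent of $i$ and $g$, and the cocycles are additive on $H$. Subtract the identities for $g$ and $g'$ from the identity for $gg'$. What remains says that the sum in the statement annihilates $\mathsf q$.
\end{proof}

\subsection{The Kummer cocycles}

\begin{lemma}\label{l:inj}
Let $\Xi$ be a finite set of characters of $\Gamma$, and let $H\subset G_K$ be the common kernel of $\theta$ and the members of $\Xi$. Then $x\mapsto c_x|_H$ induces an injection
$$\bigoplus_{\chi\in\Xi}W(\chi)/W_0(\chi)\longrightarrow\Hom(H,\K).$$
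\end{lemma}

\begin{proof}
For $x\in W_0(\chi)$ the cocycle $c_x$ is a coboundary, so the map is defined. Conjugation by $G_K$ acts on the images of the summands through distinct characters. It therefore suffices to treat one $\chi$.

As $j(A)$ is not constant, $U_1$ has a supersingular point $z$. The character $\theta$ has infinite image on the inertia group at $z$ \cite{igu}, so $\theta\chi^{-1}\neq1$. Since $G_K/H$ is abelian, $\coh^1(G_K/H,\K(\theta\chi^{-1}))=0$.

Suppose $c_x|_H=0$. After multiplying $x$ by a power of $p$, we may assume that $x$ is integral and that $c_x$ is an integral coboundary. Let $x_n$ be the torsor underlying $x$ modulo $p^n$. Then the induced $A_R^-$-torsor is trivial over $K$ for every $n$.

Let $(\O_z,\mathfrak m)$ be the completed strict henselization of $X_1$ at $z$. The local system is constant over $\O_z$, and the points of the special fibre of $A$ are uniquely $p$-divisible. So the $x_n$ define an element
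$$x_z\in\varprojlim A(\O_z)/p^n\otimes\O=\hat A(\mathfrak m)\otimes\O.$$
Now $A_n^-$ is the generic fibre of the kernel of the Verschiebung $\mathrm V^n:A^{(p^n)}\to A$. Thus $x_z$ lies in $\mathrm V^n\hat A^{(p^n)}(\mathfrak m)\otimes\O$ for every $n$. The linear coefficient of $\mathrm V$ is the Hasse invariant, which lies in $\mathfrak m$. So this group is contained in $\hat A(\mathfrak m^{n+1})\otimes\O$, and $x_z=0$.

It follows that the finite $K$-scheme $x_n$ has a point in a separable extension of $K$, and hence in $K^s$. Its class over $K$ thus comes from the Galois cohomology of $A_R(K^s)$, and is killed by $p^e$. A torsor under a finite group scheme over a normal curve is trivial if it is generically trivial. So $p^ex_n=0$ over $U$ for all $n$, and $x\in W_0(\chi)$.
\end{proof}

\subsection{The non-degeneracy}

\begin{proposition}\label{p:ind}
\begin{enumerate}
\item If $\chi$ is regular, then $\det(\lambda\langle x_i,x_j'\rangle)\neq0$ for some $\lambda$, in the notation of Lemma \ref{l:taylor}.
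\item Suppose that the four characters $\chi_1^{\pm1},\chi_2^{\pm1}$ are distinct and all have $W_0=0$. Then the height pairing induces an injection
$$\bigoplus_{i=1,2}W(\chi_i)\otimes W(\chi_i^{-1})\longrightarrow\Gamma\otimes\K.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Xi$ consist of the characters concerned and their inverses. Letting $n\to\infty$ in Lemma \ref{l:quad} gives
\begin{equation}\label{e:sym}
\sum\langle x_i,x_i'\rangle=0\quad\Longrightarrow\quad\sum c_{x_i}\cdot c_{x_i'}=0\ \text{ in }\Sym^2\Hom(H,\K).
\end{equation}
Together with Lemma \ref{l:inj}, this proves (2).

For (1), the spaces $W(\chi)/W_0(\chi)$ and $W(\chi^{-1})/W_0(\chi^{-1})$ have the same dimension. Choose a perfect pairing $B$ between them, symmetric if $\chi=\chi^{-1}$. By \eqref{e:sym} and Lemma \ref{l:inj}, $B$ vanishes on the kernel of $W(\chi)\otimes W(\chi^{-1})\to\Gamma\otimes\K$. Hence $B$ is a $\K$-linear combination of the forms $\lambda\langle\ ,\ \rangle$.

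By \eqref{e:tate}, $\deg\langle\ ,\ \rangle$ is perfect on $W_0(\chi)\times W_0(\chi^{-1})$. So the coefficient of $t^{r(\chi)}$ in $\det(\deg\langle\ ,\ \rangle+tB)$ is not zero. The determinant is thus a non-zero polynomial on the $\K$-span of the forms $\lambda\langle\ ,\ \rangle$, in which these forms are Zariski dense.
\end{proof}

\section{The determinant formula}\label{s:det}
Put
$$\LL^\flat:=\LL\cdot\prod_{v\notin S\text{ multiplicative}}(\alpha_v-[v]^{-1}).$$
Our aim in this section is Theorem \ref{t:det}, which says that $\LL^\flat\in f\cdot\Lambda^*$.

Let $G$ be a finite quotient of $\Gamma$. Put $R=\Z_p[G]$ and $u=1+T$. Define $\pi_G:\Lambda\to R[[T]]$ by $\gamma\mapsto\bar\gamma\,u^{\nu(\gamma)}$, where $\bar\gamma\in G$ is the image of $\gamma$. For $\chi\in\hat G$, a subscript $\chi$ on an $R$-module denotes the tensor product with $\bar\Q_p$ along $\chi$.

\subsection{Pencils}\label{su:pencil}
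A \emph{pencil} consists of two complexes $N,P$ of $R$-modules, with finitely generated total cohomology, and two morphisms $\iota,\varphi:N\to P$. For $Y$ with finitely generated total cohomology and $Z$ with bounded cohomology, write
$$\hH_Y(Z)=\bigoplus_i\hH^i(G,\mathrm{RHom}_{\Z_p}(Y,Z))$$
for Tate cohomology. It is killed by $|G|$, and it vanishes if $Z$ has finite Tor-dimension over $R$.

\begin{lemma}\label{l:pencil}
Suppose that $\iota\otimes\Q$ is a quasi-isomorphism. Suppose also that, for every $Y$, the map $\iota-\varphi$ is bijective on $\hH_Y$ and $(\iota-\varphi)^{-1}\iota$ is idempotent on $\hH_Y(N)$. Then $\fib(\iota-u\varphi)$ is perfect over $R[[T]]$.

If it is represented in degrees $1,2$ by a square matrix with determinant $\xi$, then there is $\varepsilon\in R[[T]]^*$ such that, for every $\chi\in\hat G$,
$$\chi(\xi)=c_\chi u^{k_\chi}\chi(\varepsilon)\prod_i\det\big(1-u\varphi\iota^{-1}\mid\coh^i(P)_\chi\big)^{(-1)^{i+1}}$$
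with $c_\chi\in\bar\Q_p^*$ and $k_\chi\in\Z$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the quotient of the bounded derived category of finitely generated $R$-modules by the perfect complexes. By \cite{buc}, $\mathcal D$ is equivalent to the stable category of $R$-lattices, and the graded group of morphisms from $Y$ to $Z$ in $\mathcal D$ is $\hH_Y(Z)$. Idempotents split in $\mathcal D$, because they lift along surjections of finite $\Z_p$-algebras.

By Yoneda's lemma, $\iota-\varphi$ is invertible in $\mathcal D$ and $(\iota-\varphi)^{-1}\iota$ is idempotent. So $N=N_1\oplus N_0$ in $\mathcal D$, with $\varphi=0$ on $N_1$ and $\iota=0$ on $N_0$. Moreover $(\iota,\varphi):N_1\oplus N_0\to P$ is an isomorphism.

The map $N_1\to N$ lifts to $\fib(\varphi)$ in $\mathcal D$. Represent the lift by a morphism of complexes $Y_1\to\fib(\varphi)$, with $Y_1\simeq N_1$ in $\mathcal D$. In the same way choose $Y_0\to\fib(\iota)$. With the homotopies they contain, these maps define a morphism of pencils
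$$(Y_1,Y_1,1,0)\oplus(Y_0,Y_0,0,1)\longrightarrow(N,P,\iota,\varphi).$$
It is invertible in $\mathcal D$ on both terms. So its cone is a pencil of perfect complexes, which we take to be bounded and free.

On the source pencil, $\iota-u\varphi$ is $\mathrm{diag}(1,-u)$. Passing to the cone therefore does not change $\fib(\iota-u\varphi)$, which is thus perfect. Up to a unit of $R[[T]]$, the element $\xi$ is the determinant of $\iota-u\varphi$ on the cone, computed in bases over $R$. After applying $\chi$, this determinant may be computed on cohomology, at the cost of a constant independent of $u$. The source pencil contributes only a signed power of $u$.
\end{proof}

\subsection{The crystalline pencil}\label{su:crys}
Let $K_G/K$ be the extension with group $G$. Let $X'$ be the curve of $K_GK_1$, on which $G\times\Phi$ acts. Choose an affine open $V\supset\Sigma$ in $X$ which has no supersingular point above it and on which $\Sigma$ is the divisor of a function $t$. Let $U',V',\Sigma'$ be the reduced preimages of $U,V,\Sigma$ in $X'$. Let $E$ be the pull-back of the divisor $\Sigma$, and $\mathcal A'$ the N\'eron model over $X'$.

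\subsubsection{The Dieudonn\'e crystal}
Give $X'$ the log structure defined by $\Sigma'$, and take crystalline cohomology relative to $\Z_p$. Let $D$ be the covariant log Dieudonn\'e crystal of $\mathcal A'$, with Frobenius $\mathrm F$. We use the following facts from \cite[\S\S4--5]{kt} and \cite{tv}.
\begin{enumerate}
\item[(D1)] There is a surjection $D\to\Lie\mathcal A'$. On the de Rham complex of its kernel $\Fil^1D$, the map $\mathrm F$ is divisible by $p$. Put $\varphi=\mathrm F/p$, and let $\iota$ be the inclusion.
\item[(D2)] Over $U'$, the fibre of $\iota-\varphi$ modulo $p^n$ is the derived image of $A_n$ on the \'etale site. This holds for any $p$-divisible group over a smooth curve, functorially in the group, the base and $n$ \cite[Theorem 1.1]{tv}.
\item[(D3)] Over $V'$, the connected-\'etale sequence extends to $0\to D^+\to D\to D^-\to0$. Here $(D^+,\mathrm F)$ and $(D^-,\mathrm F/p)$ are unit-root crystals of rank one without log poles, and $D^+$ maps onto $\Lie\mathcal A'$. At the multiplicative points this comes from the Tate uniformization, by which $D$ is defined there.
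\item[(D4)] For $\chi\in\hat G$, the product
$$L_U(\chi,x):=\prod_i\det\big(1-x\mathrm F\mid\coh^i(X',D(-\Sigma'))^\Phi_\chi\big)^{(-1)^{i+1}}$$
is the Euler product of the twisted Hasse-Weil $L$-function over the places outside $\Sigma$. Its central point is $x=1/p$.
\end{enumerate}
The last fact is the trace formula of \cite{el}, applied to the twists of $X'$ by elements of $G\times\Phi$; compare \cite{bkk} and \cite[\S2]{ttt}.

\subsubsection{The choice of a modulus}
\begin{lemma}\label{l:modulus}
There is $m\geq1$ with the following property. For every $G$-equivariant locally free log crystal $\mathcal E$ on $V'$, the map $\RG(V',\mathcal E(-mE))\to\RG(V',\mathcal E)$ is zero on every $\hH_Y$.
\end{lemma}

\begin{proof}
Let $|G|=p^a$. The group $G$ acts freely where $t$ is invertible, so the Witt ring $W_a(\O(V')[1/t])$ has an element of trace $1$. Hence there are $k\geq1$ and $w\in W_a(\O(V'))$ with $\sum_{g\in G}gw=[t]^k$.

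The ring $W_a(\O(V'))$ acts on $\mathcal E/p^a$, compatibly with $G$, by $(w_i)\mapsto\sum p^i\tilde w_i^{\,p^{a-i}}$, where the $\tilde w_i$ are local lifts. Multiplication by $[t]^k$ is the sum of the conjugates of multiplication by $w$. It therefore factors through the induced sheaf $\mathcal E/p^a\otimes\Z[G]$, and is zero on $\hH_Y$.

For $m=kp^a$, this multiplication is identified with $\mathcal E(-mE)/p^a\to\mathcal E/p^a$. Finally, $\hH_Y(Z)\to\hH_Y(Z/p^a)$ is injective, because $p^a$ kills $\hH_Y(Z)$.
\end{proof}

Fix such an $m$. For $b\geq0$, let $D_b$ be the log crystal which equals $D$ over $U'$ and equals $D(-mE)+D^+(bE)$ over $V'$. More precisely, over $V'$ it is the push-out extension
\begin{equation}\label{e:Db}
0\longrightarrow D^+(bE)\longrightarrow D_b\longrightarrow D^-(-mE)\longrightarrow0.
\end{equation}
Let $\Fil^1D_b$ be the kernel of $D_b\to(\Lie\mathcal A')(bE)$.

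Locally $D_b$ has a basis $t^{-b}d_+,\ t^md_-$, with $d_+\in D^+$ and $d_-\in\Fil^1D$. So $\mathrm F$ maps $D_b$ to $D_{pb}$, and it is divisible by $p$ on the de Rham complex of $\Fil^1D_b$. As in (D1), we divide by $p$ on the $p$-torsion free divided power de Rham complexes of an embedding system with Frobenius lifts. Taking products of conjugate embeddings makes these complexes $G\times\Phi$-equivariant. We obtain a pencil
$$\iota,\varphi:\ N=\RG(X',\Fil^1D_m)^\Phi\longrightarrow P=\RG(X',D_{pm})^\Phi.$$

For every $b$, the map
\begin{equation}\label{e:cartier}
\varphi:\Fil^1D^+(bE)\longrightarrow D^+(pbE)
\end{equation}
is a quasi-isomorphism on de Rham complexes. Indeed, $D^+/p$ is trivial \'etale locally. On a local lift of the curve, the source has zero differential modulo $p$, and $\varphi$ modulo $p$ is the logarithmic inverse Cartier isomorphism twisted by $\O(bE)$.

\begin{lemma}\label{l:crys}
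This pencil satisfies the hypotheses of Lemma \ref{l:pencil}. Moreover:
\begin{enumerate}
\item The complex $\fib(\iota-u\varphi)$ is represented by $\pi_G(M)$ in degrees $1,2$.
\item The product of determinants in Lemma \ref{l:pencil} equals
$$Z_\chi(u):=L_U(\chi,u/p)\prod_v\frac{1-\alpha_vy_v}{1-\alpha_vy_v/q_v},\qquad y_v=\chi([v])u^{\nu[v]},$$
where $v$ runs through the non-additive places of $\Sigma$ at which $\chi$ is unramified.
\item The alternating sum of the lengths of the cohomology groups of the cone of $\iota$ is
$$-\mathsf v_p(q)\sum_{\chi\in\hat G}\Big(\frac{\deg D_\chi}2+\frac{\deg\Delta}{12}+\kappa-1\Big),$$
where $D_\chi$ is the conductor of $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Tate cohomology.} Let $N_V,P_V$ be the corresponding complexes on $V'$. Modulo $p$, the fibres of $N\to N_V$ and $P\to P_V$ are cohomology with supports at points where the $G$-cover is \'etale. By the projection formula they have finite Tor-dimension over $\F_p[G]$. So $p$ is invertible on $\hH_Y$ of the two fibres, and these groups vanish. We may therefore work on $V'$.

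There \eqref{e:Db} gives a sub-pencil $(N^+,P^+)$ and a quotient $(N^-,P^-)$. On the quotient, $\iota$ is the identity, while $\varphi$ factors through $D^-(-pmE)\to D^-(-mE)$. On the sub-pencil, $\varphi$ is a quasi-isomorphism, while $\iota$ factors through $D^+(mE)\to D^+(pmE)$. By Lemma \ref{l:modulus}, $\varphi=0$ on $\hH_Y(N^-)$ and $\iota=0$ on $\hH_Y(N^+)$.

By the five lemma, $\iota-\varphi$ is bijective on $\hH_Y(N)$. The endomorphism $\eta=(\iota-\varphi)^{-1}\iota$ is $1$ on $\hH_Y(N^-)$ and $0$ on $\hH_Y(N^+)$. So $\eta-1$ maps $\hH_Y(N)$ into the image of $\hH_Y(N^+)$, and $\eta(\eta-1)=0$.

(1) Let $\mathcal S$ be the fibre of $\iota-\varphi$ modulo $p^n$, as a complex of \'etale sheaves on $X'$. Over $V'$ there is a triangle $\mathcal S^+\to\mathcal S\to\mathcal S^-$. Let $j:U'\to X'$ and $i:\Sigma'\to X'$ be the inclusions. We claim that
$$i^*\mathcal S^-=0,\qquad\mathcal S^+\simeq\mathrm Rj_*j^*\mathcal S^+.$$
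Both may be checked modulo $p$. On a stalk of $\mathcal S^-$ at $\Sigma'$, the map $\varphi$ is zero on $1$-forms. On functions, $1-\varphi$ is $x\mapsto x-x^p$ on a proper ideal of a henselian local ring, and this is bijective.

For $\mathcal S^+$, the right-hand side is the direct limit of the analogous complexes with $m$ replaced by $b\geq m$. On the quotient of two consecutive terms, $\varphi$ is a quasi-isomorphism by \eqref{e:cartier}, and $\iota=0$ because $b+1\leq pb$. So the transition maps are quasi-isomorphisms. This proves the claim.

By the claim and (D2), the cone of $\mathcal S\to\mathrm Rj_*j^*\mathcal S$ is $i_*i^*\mathrm Rj_*A_n^-$. The identification is $G$-equivariant, since over $U'$ everything is pulled back from $U_1$. As $A_n^-$ is \'etale, its cohomology is the same over henselian and complete local fields. Thus $\RG(X',\mathcal S)^\Phi\simeq C(R/p^n)$.

Apply the same argument to $X'\otimes_{\F_p}k$, where $[k:\F_p]=p^d$. The pencil is then tensored with $W(k)$, and $\varphi$ is tensored with the Frobenius of $W(k)$. A normal basis identifies $W(k)$ with $\Z_p[u]/(u^{p^d}-1)$, the Frobenius acting as $u$. So the two perfect complexes in (1) are isomorphic modulo every ideal $(p^n,u^{p^d}-1)$. By compactness, their minimal models are isomorphic.

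(2) Let $t_w$ be a parameter at $w\in\Sigma'$. On $t_w^kD/t_w^{k+1}D$ the residue of the connection is $k$ plus a nilpotent operator. So for $k\ne0$ the de Rham complex of this piece is rationally acyclic, and likewise for $D^+$. Hence $\iota\otimes\Q$ is a quasi-isomorphism, and $D(-mE)$ has the same rational cohomology as $D(-\Sigma')$.

Furthermore, the cone of $\RG(X',D(-mE))\to\RG(X',D_{pm})$ is rationally
$$\bigoplus_{w\in\Sigma'}\big(D_w^+\oplus D_w^+\,d\log t_w[-1]\big).$$
Take the $\Phi$-invariant $\chi$-part of the terms above $v\in\Sigma$. By the action of inertia, it is zero if $v$ is additive or $\chi$ is ramified at $v$. Otherwise $\mathrm F^{\nu[v]}$ has eigenvalue $\alpha_v\chi([v])$ in degree $0$ and $q_v\alpha_v\chi([v])$ in degree $1$. Now use (D4).

(3) Compare with the pencil formed from $\Fil^1D_0$ and $D_0$. The two quotient complexes have finite cohomology, and by \eqref{e:cartier} they are quasi-isomorphic. So the cones of $\iota$ for the two pencils have the same Euler characteristic, namely that of $\RG(X',\Lie\mathcal A')^\Phi$.

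The $\Phi$-invariants of $\Lie\mathcal A'$ form the Lie algebra of the N\'eron model over $K_G$ \cite[Theorem 4.2]{edi}. Since $K_G/K$ is unramified at the additive places, this is the pull-back of a line bundle of degree $-\deg(\Delta)/12$ on $X$. The formula follows from Riemann-Roch and the conductor-discriminant formula.
\end{proof}

\subsection{The comparison at finite level}
For a character $\omega$ of finite order, \cite[Lemma 3.2.2]{tan26} gives
\begin{equation}\label{e:interp}
\omega(\LL)=\alpha_{D_\omega}^{-1}\cdot\tau_\omega\cdot q^{\frac{\deg\Delta}{12}+\kappa-1}\cdot\Xi_{S,\omega}\cdot L_A(\omega,1).
\end{equation}
Here $\alpha_{D_\omega}\in\Z_p^*$ depends only on the conductor, and equals $1$ if $\omega$ is unramified. The Gauss sum $\tau_\omega\in\Z[\mu_{p^\infty}]$ satisfies $\tau_\omega\bar\tau_\omega=q^{\deg D_\omega}$ and $\tau_{\mathbf 1}=1$. Twisting $\omega$ by $\zeta^\nu$, $\zeta\in\mu_{p^\infty}$, multiplies $\tau_\omega$ by a fixed power of $\zeta$.

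The term $\Xi_{S,\omega}$ is a product over the $v\in S$ at which $\omega$ is unramified. With $y=\omega([v])$, its factor at $v$ is $(1-\alpha_v^{-1}y)(1-\alpha_v^{-1}y^{-1})$ if $v$ is good, and $\alpha_v-y^{-1}$ if $v$ is multiplicative.

\begin{proposition}\label{p:finite}
There is $\varepsilon\in R[[T]]^*$ such that for every $\chi\in\hat G$,
$$\chi\pi_G(\LL^\flat)=a_\chi u^{n_\chi}\chi(\varepsilon)\cdot\chi\pi_G(f)\neq0,$$
where $n_\chi\in\Z$, $a_\chi\in\bar\Q_p^*$ and $\sum_{\chi\in\hat G}\mathsf v_p(a_\chi)=0$.
\end{proposition}

\begin{proof}
For both types of place, the factor just described times the local factor of $L_A(\omega,1)$ equals $(1-\alpha_vy)/(1-\alpha_vy/q_v)$ times $y^{-1}$ and a constant unit. Apply \eqref{e:interp} to $\omega=\chi\zeta^\nu$ for all $\zeta$. This gives $\chi\pi_G(\LL^\flat)=c_\chi'u^{k'_\chi}Z_\chi(u)$ with $k'_\chi\in\Z$. As $p$ has only one prime above it in $\Q(\mu_{p^\infty})$,
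$$\mathsf v_p(c'_\chi)=\mathsf v_p(q)\Big(\frac{\deg D_\chi}2+\frac{\deg\Delta}{12}+\kappa-1\Big).$$

By Lemmas \ref{l:pencil} and \ref{l:crys}, $\chi\pi_G(f)=c_\chi u^{k_\chi}\chi(\varepsilon)^{-1}Z_\chi(u)$ for some $\varepsilon\in R[[T]]^*$. Now regard the pencil as a pencil of perfect $\Z_p$-complexes. Up to $\Z_p[[T]]^*$, the determinant of $\iota-u\varphi$ is then both $\prod_\chi\chi\pi_G(f)$ and $\det(\iota)\prod_\chi Z_\chi(u)$. Here $\mathsf v_p(\det\iota)$ is the negative of the alternating sum in Lemma \ref{l:crys}(3). Hence $\sum\mathsf v_p(c_\chi)=\sum\mathsf v_p(c'_\chi)$.
\end{proof}

\subsection{The passage to the limit}

\begin{theorem}\label{t:det}
We have $\LL^\flat\in f\cdot\Lambda^*$.
\end{theorem}

\begin{proof}
Call a quotient $\Gamma'\simeq\Z_p^d$ of $\Gamma$ \emph{admissible} if $\nu$ factors through it. Put $\Lambda'=\Z_p[[\Gamma']]$ and $\partial=\partial_\nu$. By Proposition \ref{p:finite}, $f$ and $\LL^\flat$ have non-zero images in $\Q_p\Lambda'$. Let $\rho$ be the quotient $\LL^\flat/f$ of these images. It suffices to show that $\rho\in\Lambda'^*$ for every admissible $\Gamma'$, since these units are then compatible. Call an irreducible $h\in\Lambda'$ \emph{vertical} if $h\mid\partial h$.

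\emph{Step 1: the divisor of $\rho$ is vertical.} Choose a non-zero $b\in\Lambda'$ of the form $(p^k\LL^\flat f)^2$, with $p^k\LL^\flat\in\Lambda'$. Then $a:=b\cdot\partial(\partial\rho/\rho)$ belongs to $\Lambda'$.

Let $G$ be a finite quotient of $\Gamma'$. Under $\pi_G$ the derivation $\partial$ becomes $\partial_u=u\,d/du$. The second logarithmic derivative of a monomial is zero. So Proposition \ref{p:finite} gives
$$\pi_G(a)=\pi_G(b)\cdot\partial_u(\partial_u\varepsilon/\varepsilon)\in\pi_G(b)\cdot R[[T]].$$
Setting $T=0$, we see that $b$ divides $a$ in $\Z_p[G]$ for every $G$. Since $b\Lambda'$ is closed, $\partial(\partial\rho/\rho)\in\Lambda'$.

Suppose a non-vertical irreducible $h$ occurs in $\rho$ with exponent $k\neq0$. Then $h\nmid p$, and $\partial(\partial\rho/\rho)$ has a double pole along $h$, coming from $-k(\partial h)^2/h^2$. This is a contradiction.

\emph{Step 2: $\rho\in\Q_p\Lambda'$.} Let $\chi$ be any character of $\Gamma'$. Choose $u_1,u_2\in1+p\Z_p$ such that the characters $\chi_i=\chi u_i^\nu$ satisfy the hypothesis of Proposition \ref{p:ind}(2). Only finitely many values of each $u_i$ have to be avoided. Let $\Gamma''$ be an admissible quotient of $\Gamma$ dominating $\Gamma'$, so large that the map in that proposition remains injective with $\Gamma''$ in place of $\Gamma$. Let $V_i\subset\Gamma''\otimes\K$ be the image of its $i$th summand. Then $V_1\cap V_2=0$.

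Regard leading terms over $\Gamma''$ as elements of $\Sym(\Gamma''\otimes\K)$. By Lemma \ref{l:taylor}, the leading term of $f$ at $\chi_i$ is a non-zero multiple of a determinant whose entries form a basis of $V_i$. So the leading term at $\chi_i$ of any factor of $f$ lies in $\Sym V_i$.

Let $h\in\Z_p[[\Gamma'']]$ be a vertical factor of $f$. The automorphism $\gamma\mapsto u_i^{\nu(\gamma)}\gamma$ equals $\exp(\log(u_i)\,\partial)$, so it preserves the ideal $(h)$. The leading terms of $h$ at $\chi$, $\chi_1$ and $\chi_2$ are therefore proportional. They lie in $\Sym V_1\cap\Sym V_2=\K$, which means that $\chi(h)\neq0$.

By Step 1 for $\Gamma''$, it follows that $f$ divides $\LL^\flat$ in the local ring of $\Q_p\Z_p[[\Gamma'']]$ at $\chi$. By specialization, the same holds for $\Gamma'$. Every maximal ideal of $\Q_p\Lambda'$ is the kernel of a character, so $\rho\in\Q_p\Lambda'$.

\emph{Step 3: $\rho$ is a unit.} By Proposition \ref{p:finite}, $\sum_{\chi\in\hat G}\mathsf v_p(\chi(\rho))=0$ for every finite quotient $G$ of $\Gamma'$. The faithful characters of a cyclic $G$ are conjugate over $\Q_p$. By induction on the order, $\mathsf v_p(\chi(\rho))=0$ for every $\chi$ of finite order.

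Write $\rho=p^k\rho_0$, with $\rho_0\in\Lambda'$ not divisible by $p$. There is a $\chi$ of finite order with $\mathsf v_p(\chi(\rho_0))<1$ \cite[Theorem 2.3]{mon}, so $k=0$. The trivial character now shows that $\rho\in\Lambda'^*$.
\end{proof}

\section{The proofs of the main results}\label{s:pf}

\subsection{The proof of Theorem \ref{t:ord}}\label{su:pford}
Let $\chi$ be regular. Theorem \ref{t:det}, Lemma \ref{l:taylor} and Proposition \ref{p:ind}(1) give
$$\ord_\chi\LL^\flat=\dim W(\chi)=r(\chi)+\dim W_0(\chi).$$
A factor $\alpha_v-[v]^{-1}$ of $\LL^\flat/\LL$ vanishes at $\chi$ exactly when $v$ is split and $\chi([v])=1$. It then vanishes to order one, as $\deg[v]\neq0$. These places account for the basis elements $\delta_v$ of $W_0(\chi)$ with $v\notin S$. Hence $\ord_\chi\LL=r(\chi)+s(\chi)$.

Now take $\chi=\mathbf 1$, and let $v\notin S$ be split multiplicative. By \eqref{e:cup}, both $\langle\delta_v,x\rangle$ and $\langle x,\delta_v\rangle$ equal $\pm\ord_v(y(x))\cdot[v]$. Define the \emph{extended Selmer group} $W_S\subset W(\mathbf 1)$ by the conditions $\ord_v(y(x))=0$ for all such $v$. Then $W(\mathbf 1)$ is the orthogonal sum of $W_S$ and the lines spanned by these $\delta_v$. The space $W_S$ is an extension of $\Q_p\otimes\varprojlim\Sel_{p^n}(A/K)$ by $\bigoplus_{v\in S_{sm}}\Q_p\delta_v$. For a basis $(x_i)$ of $W_S$, put
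$$\mathscr R(\lambda):=\det\big(\lambda\langle x_i,x_j\rangle\big).$$
The leading term of $\LL^\flat$ is a non-zero constant times $\mathscr R(\lambda)\prod_v\lambda[v]$, where $v$ runs through the split multiplicative places outside $S$. So the leading term of $\LL$ is a non-zero constant times $\mathscr R$.\qed

\subsection{The proof of Corollary \ref{c:mtt}}\label{su:pfmtt}
By Theorem \ref{t:ord}, the stated equality holds if and only if $\Sha(A/K)[p^\infty]$ is finite. By \cite{tate,mil,kt}, this is equivalent to BSD, including the formula for the leading coefficient. Assume that it holds.

Let $P_1,\dots,P_r$ be a basis of $A(K)$ modulo torsion. Lift them to $W_S$ so that $\ord_v\circ\,y$ vanishes at every split multiplicative place. Compute $\mathscr R$ in the basis formed by these lifts and the $\delta_v$, $v\in S_{sm}$.

For the form $\deg\langle\ ,\ \rangle$, the lifts are orthogonal to the $\delta_v$. On the lifts this form is, up to sign, the $\Q$-valued N\'eron-Tate pairing. This is the standard description of that pairing (\cite{sch}, \cite{mt}): after replacing the points by multiples, the image of the cup product in $\coh^2(X_1,\mu_{p^n})=\mathrm{Pic}(X_1)/p^n$ is, up to sign, the pull-back of the Poincar\'e biextension. If $R_{\mathrm{NT}}$ is the N\'eron-Tate regulator, we may therefore normalize the sign of $\mathscr R$ so that
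$$\mathscr R(\deg)=(-1)^rR_{\mathrm{NT}}\prod_{v\in S_{sm}}m_v\deg v\neq0.$$

It remains to find $c$. Specialize $\LL$ by $\gamma\mapsto x^{\deg\gamma}$ and use \eqref{e:interp}. As $x\to1$, the Gauss sum tends to $1$, and $\Xi_{S,\omega}$ has leading term
$$(x-1)^s\,(-2)^{|S_{nm}|}\prod_{v\in S_{sm}}\deg v\prod_{v\in S_o}(1-\alpha_v^{-1})^2.$$
By BSD, the product of the remaining factors has leading term
$$(1-x)^r\cdot\frac{|\Sha(A/K)|\cdot R_{\mathrm{NT}}\cdot\prod_vm_v}{|A(K)_{\mathrm{tor}}|^2}.$$
Dividing the coefficient of $(x-1)^{r+s}$ by $\mathscr R(\deg)$ gives the stated value of $c$.\qed

\subsection{The proof of Theorem \ref{t:str}}\label{su:pfstr}
Let $\Sigma_s$ be the set of split multiplicative places, and put $s'=|\Sigma_s|$. We have $\alpha_v\not\equiv1\pmod p$ at all other places of $\Sigma$. Since $j(A)$ has a pole of order prime to $p$, we have $e=0$.

Functions on the affine curve $X\setminus S$ take arbitrary values at $\Sigma_s$. By Artin-Schreier theory, the $[v]$, $v\in\Sigma_s$, are therefore independent in $\Gamma/p$. So the $[v]-1$ are part of a system of power series variables of $\Lambda$. By Theorem \ref{t:det},
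\begin{equation}\label{e:ff}
f\in\LL\cdot\prod_{v\in\Sigma_s}([v]-1)\cdot\Lambda^*.
\end{equation}
In particular $\LL\in\Lambda$.

\subsubsection{Heights modulo $p$}\label{ss:modp}
Put $\bar W=\tH^1(\F_p)$. The $\delta_v$, $v\in\Sigma_s$, form a basis of the kernel $\bar W_0$ of $\bar W\to\coh^1(U,A_1)$. Let $H$ be the kernel of $\theta$ modulo $p$. We claim that $x\mapsto c_x|_H$ is injective on $\bar W/\bar W_0$.

The index of $H$ is prime to $p$. So if $c_x|_H=0$, the image of $x$ in $\coh^1(U,\ker\mathrm V)$ is generically zero, and hence zero. The image of $x$ in $\coh^1(U,A_1)$ then comes from $\coh^1(U,\mathcal G)$, where $\mathcal G$ is the kernel of the Frobenius isogeny. By the Artin-Milne sequence \cite[III.5]{adt}, this group embeds in $\coh^0(U,(\Lie A)^{\otimes p}\otimes\Omega^1)$.

At $v\in\Sigma$, the group $\mathcal G$ is an unramified form of $\mu_p$ and the embedding is $d\log$. So the differential has at most a simple pole at $v$, and its residue is zero unless $\alpha_v\equiv1\pmod p$. It is thus a section on $X$ of a line bundle of degree $-p\deg(\Delta)/12+2\kappa-2+\deg N_A$. This degree is negative by \eqref{e:num}, which proves the claim.

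Apply Lemma \ref{l:quad} with $n=1$, as in the proof of Proposition \ref{p:ind}. It shows that every symmetric form $B$ on $\bar W/\bar W_0$ equals $\lambda_B\langle\ ,\ \rangle$ for some $\lambda_B\in\Hom(\Gamma,\F_p)$. We choose $\lambda_B$ linear in $B$. By \eqref{e:tate}, $\lambda_B[v]=0$ for $v\in\Sigma_s$, since $p\nmid m_v$. Choose also $\lambda_0\in\Hom(\Gamma,\F_p)$ with $\lambda_0[v]=1$ for all $v\in\Sigma_s$. Then $\lambda_0\langle\ ,\ \rangle$ is non-degenerate on $\bar W_0$.

\subsubsection{The Newton polygon}
At every $v\in\Sigma$, the image of $\varinjlim\coh^1(K_v,A_n^+)$ is the Kummer image $A(K_v)\otimes\Q_p/\Z_p$. For $v\in\Sigma_s$ this follows from the Tate curve. For the other $v$, it follows from $\coh^1(K_v,A_n^+)=\hat A(\mathfrak m_v)/p^n=A(K_v)/p^n$.

So $\varinjlim\tH^1(\Z/p^n)$ is an extension of $\Sel_{p^\infty}(A/K)$ by $(\Q_p/\Z_p)^{s'}$. Put $M_0=\mathbf 1(M)$. By duality,
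$$\coker M_0\simeq\Sel_{p^\infty}(A/K)^\vee\oplus\Z_p^{s'}.$$
We may thus assume that $M_0$ is diagonal, and that its diagonal entries $d_j$ are $r+s'$ zeros and $p^{e_1},\dots,p^{e_l}$.

Expanding the determinant shows that the coefficients of degree $i$ of $f$ lie in the $i$th Fitting ideal of $\coker M_0$. By \eqref{e:ff}, the coefficients of degree $i$ of $\LL$ lie in the $i$th Fitting ideal of $\Sel_{p^\infty}(A/K)^\vee$. So the Newton polygon of every $\LL_{\lambda'}$ lies on or above the polygon asserted in (1).

For $k\geq1$, let $J_k=\{j:p^k\mid d_j\}$, and let $\bar W^k\supset\bar W_0$ be the image of $\tH^1(\Z/p^k)$ in $\bar W$. This subspace is spanned by the basis vectors indexed by $J_k$. By duality modulo $p^k$, it corresponds to the span of the dual basis vectors indexed by $J_k$ in $\tH^2(\F_p)^\vee$. Let $\mathfrak d_k(\lambda)$ be the principal minor of $\mathbf 1(\partial_\lambda M)$ indexed by $J_k$. As in Lemma \ref{l:taylor}, $\mathfrak d_k(\lambda)$ is a unit if and only if $\lambda\langle\ ,\ \rangle$ is non-degenerate on $\bar W^k$.

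The coefficient of $T^{|J_k|}$ in the specialization $f_\lambda$ is $\mathfrak d_k(\lambda)\prod_{j\notin J_k}d_j$ plus terms divisible by $p\prod_{j\notin J_k}d_j$. So the lower bound is attained at every vertex as soon as all the $\mathfrak d_k(\lambda)$ are units.

Choose a basis of $\bar W$ adapted to the flag formed by $\bar W_0$ and the $\bar W^k$. Choose the entries of a diagonal $B$ one after another, so that all leading principal minors of $\lambda_0\langle\ ,\ \rangle+B$ of size at least $s'$ are non-zero. Let $\lambda\in\Hom(\Gamma,\Z_p)$ lift $\lambda_0+\lambda_B$. Then all the $\mathfrak d_k(\lambda)$ are units, and by \eqref{e:ff}, $f_\lambda$ is a unit times $T^{s'}\LL_\lambda$. This proves (1).

\subsubsection{The irreducibility}
If the Selmer group is zero, then $\LL$ is a unit by (1). Otherwise, pass to a quotient $\Gamma'\simeq\Z_p^d$ through which $\lambda_0$ and all the $\lambda_B$ factor. The lowest form of $f$ in $\F_p[[\Gamma']]$ is a non-zero multiple of the determinant of the height pairing on $\bar W$. By \eqref{e:ff}, the lowest form $\mathscr P$ of $\LL$ modulo $p$ has degree $r+l$.

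On the affine space of the $\lambda_0+\lambda_B$, the form $\mathscr P$ restricts to a non-zero multiple of $\det(B+B_0)$ for a fixed matrix $B_0$. The part of degree $r+l$ of this polynomial is the determinant of the generic symmetric matrix, which is irreducible. Hence $\mathscr P$ is irreducible. A factorization of $\LL$ into non-units, in $\Lambda$ or in $\Lambda/p$, would give a factorization of $\mathscr P$. This proves (2).\qed

\begin{thebibliography}{LLTT16}
\bibitem[Buc21]{buc} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, AMS, 2021.
\bibitem[BKK26]{bkk} D. Burns, M. Kakde and W. Kim, \emph{A refinement of the Birch and Swinnerton-Dyer conjecture in positive characteristic}, Algebra Number Theory 20 (2026), no. 4.
\bibitem[DH19]{dh} C. Demarche and D. Harari, \emph{Artin-Mazur-Milne duality for fppf cohomology}, Algebra Number Theory 13 (2019).
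\bibitem[Edi92]{edi} B. Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. 81 (1992).
\bibitem[EL93]{el} J.-Y. \'Etesse and B. Le Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents I}, Math. Ann. 296 (1993).
\bibitem[HL06]{hl} H. Hauer and I. Longhi, \emph{Teitelbaum's exceptional zero conjecture in the function field case}, J. Reine Angew. Math. 591 (2006).
\bibitem[Igu68]{igu} J. Igusa, \emph{On the algebraic theory of elliptic modular functions}, J. Math. Soc. Japan 20 (1968).
\bibitem[KT03]{kt} K. Kato and F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. 153 (2003).
\bibitem[Kim22]{kim} C.-H. Kim, \emph{The structure of Selmer groups and the Iwasawa main conjecture for elliptic curves}, arXiv:2203.12159.
\bibitem[Kur14]{kur} M. Kurihara, \emph{The structure of Selmer groups of elliptic curves and modular symbols}, in: Iwasawa Theory 2012, Springer, 2014, 317--356.
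\bibitem[LLTT16]{lltt} K. F. Lai, I. Longhi, K.-S. Tan and F. Trihan, \emph{The Iwasawa main conjecture for semistable abelian varieties over function fields}, Math. Z. 282 (2016).
\bibitem[MT83]{mt} B. Mazur and J. Tate, \emph{Canonical height pairings via biextensions}, in: Arithmetic and Geometry I, Progr. Math. 35, Birkh\"auser, 1983.
\bibitem[MTT86]{mtt} B. Mazur, J. Tate and J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986).
\bibitem[Mil75]{mil} J. S. Milne, \emph{On a conjecture of Artin and Tate}, Ann. of Math. 102 (1975).
\bibitem[Mil06]{adt} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.
\bibitem[Mon81]{mon} P. Monsky, \emph{On $p$-adic power series}, Math. Ann. 255 (1981).
\bibitem[Nek06]{nek} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).
\bibitem[Pap00]{pap} M. Papanikolas, \emph{Canonical heights on elliptic curves in characteristic $p$}, Compositio Math. 122 (2000).
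\bibitem[Sch82]{sch} P. Schneider, \emph{Zur Vermutung von Birch und Swinnerton-Dyer \"uber globalen Funktionenk\"orpern}, Math. Ann. 260 (1982).
\bibitem[Tan95]{tan95} K.-S. Tan, \emph{Refined theorems of the Birch and Swinnerton-Dyer type}, Ann. Inst. Fourier 45 (1995), 317--374.
\bibitem[Tan26]{tan26} K.-S. Tan, \emph{$p$-adic $L$-functions for elliptic curves over global function fields}, arXiv:2603.10576.
\bibitem[TTT26]{ttt} K.-S. Tan, F. Trihan and K.-W. Tsoi, \emph{Iwasawa Main Conjecture for ordinary semistable elliptic curves over global function fields}, arXiv:2603.11615.
\bibitem[Tat66]{tate} J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'em. Bourbaki, Exp. 306 (1966).
\bibitem[TV21]{tv} F. Trihan and D. Vauclair, \emph{A comparison theorem for semi-abelian schemes over a smooth curve}, Mem. Amer. Math. Soc. (2021); arXiv:1505.02942.
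\bibitem[Vol96]{vol} J. F. Voloch, \emph{Transcendence of elliptic modular functions in characteristic $p$}, J. Number Theory 58 (1996).
\end{thebibliography}
\end{document}
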